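# Exact long-range limit of a one-dimensional non-equilibrium kinetic Ising model, with corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic Ising chain with zero-temperature spin flips and random spin exchanges of range $R$ is solved for large $R$ at any fixed exchange rate $p$. For every $\delta<0$ the active steady state is proved to converge to an equilibrium Ising chain with kink density $\sqrt p/(\sqrt p+\sqrt{p+\Gamma(1+\delta)})$. The error is $O(1/(R\sqrt{|\delta|}))$. The first-order end point at $\delta=0$ is therefore not described by plain mean-field theory, and its exact jump and relaxation amplitude are obtained. In the window $-\delta\propto R^{-2}$ the jump is rounded. The rounding is given to all orders by a series $1-x-x^2/2-\dots$ whose coefficients do not depend on the rates.

## I. Introduction

Competing spin flips and spin exchanges provide simple steady states without detailed balance [1,2]. Menyhárd [3] found that with flips at zero temperature the one-dimensional model (NEKIM) has a parity-conserving transition between an Ising-like phase and an active phase of kinks.

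Menyhárd and Ódor [4] gave the exchanges a range $R$ and found numerically that $-\delta_c\approx2/R^2$ at fixed rates. They argued that the transition line ends at $\delta=0$ in a first-order point. They described this point by plain mean-field (MF) theory, whether it is reached by fast exchange or by $R\to\infty$. Corrections were estimated from cluster approximations of up to six sites; see also [5,6]. Mussawisade, Santos and Schütz [7] derived a duality for $R=1$ and solved the limit of infinite exchange rate. Active phases at fast stirring, large range or strong selection have been proved for related models [8–10]. These works do not determine the steady state of NEKIM at a finite exchange rate.

Here we determine it for large $R$. The kink density tends to

$$\rho_\infty(\delta)=\frac{\sqrt p}{\sqrt p+\sqrt{p+\Gamma(1+\delta)}}\qquad(-1\le\delta<0), \tag{1}$$

in place of the MF value $1/2$. The MF relaxation rate $\Gamma|\delta|$ acquires an explicit factor $\chi<1$. In place of cluster approximations, we obtain an expansion about the end point with a proved remainder at every order.

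Several ingredients are borrowed. The duality is the cancellative one [7,11], and the comparison with oriented percolation follows [8]. That long exchanges act like a mean field is the theme of [2]. Computing a reaction term in the equilibrium of the unperturbed dynamics is the idea of [12]. The continuum limit met below belongs to the type of Langevin equation studied in [13,14].

## II. The model

Spins $s_i=\pm1$, $i\in\mathbb Z$, evolve in continuous time. Spin $i$ flips at rate

$$w_i=\frac\Gamma2(1+\delta s_{i-1}s_{i+1})\Big(1-\frac12s_i(s_{i-1}+s_{i+1})\Big),\qquad|\delta|\le1 .$$

Each pair of spins at distance $1,\dots,R$ is exchanged at rate $p/R$. These are the rates of [4], with $p=p_{ex}$. A kink is a bond joining opposite spins. We fix $\Gamma,p>0$ and use the small parameter

$$\varepsilon=\frac1{R\sqrt{|\delta|}}\ \ge\ \frac1R .$$

In derivations we set $\Gamma=1$. We also assume $\varepsilon\le1/2$, since the bounds are otherwise trivial. Constants $C,c>0$ depend only on $p/\Gamma$ and on their subscripts.

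Let $f$ be the uniform law on $\{\pm1,\dots,\pm R\}$. For finite $A\subset\mathbb Z$ write

$$s_A=\prod_{i\in A}s_i,\qquad \bar s_A=\sum_zf(z)s_{A+z},\qquad m_i=\bar s_{\{i\}} .$$

Put $a=(1+\delta)/2$, $b=-\delta$ and $r=2p$, so that $2a+b=1$. Expanding $-2w_is_i$ shows that the generator $\mathcal L$ satisfies

$$\mathcal Ls_A=\mathcal Ks_A+r\sum_{i\in A}(s_{A\setminus i}\,m_i-s_A)+e_A,\qquad|e_A|\le\frac{r|A|(|A|-1)}R. \tag{2}$$

The operator $\mathcal K$ acts on the index $A$. For each $i\in A$ it replaces $A$ by $A\triangle\{i,i+1\}$ or $A\triangle\{i,i-1\}$ at rate $a$ each, and by $A\triangle\{i-1,i+1\}$ at rate $b$. The term $e_A$ corrects for exchanges with both ends in $A$. The semigroup of $\mathcal L$ is denoted by $P_t$.

For $\delta\le0$, $\mathcal K$ generates walkers that hop, branch and annihilate. Adding the exchanges gives a Markov chain $A_t$ with $P_ts_A=\mathbb E\,s_{A_t}$. From independent fair spins, the mean of $s_A$ at time $t$ is thus $\mathbb P(A_t=\emptyset)$, which increases in $t$. The spins therefore converge in law to a steady state $\nu$. It is invariant under translation, reflection and spin reversal, and

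$$\nu(s_A)\ge0\quad\text{for all }A. \tag{3}$$

Its kink density is $\rho=\frac12(1-\nu(s_0s_1))$. At $\delta=0$ two dual walkers annihilate almost surely, so $\rho=0$ for every $R$.

For $\delta\le0$ we also use the *local chain* $B_t$. It moves by $\mathcal K$, and each walker is removed at rate $r$. Let $\sigma$ and $X$ be the time and site of the first removal, with $\sigma=\infty$ if the chain dies out first. Let $N_b$ be the number of branchings before $\sigma$. Parity is conserved before $\sigma$, and

$$\mathbb P(\sigma>t,\,B_t\ne\emptyset)\le e^{-rt},\qquad\mathbb P(N_b\ge n)\le\Big(\frac b{b+r}\Big)^n,\qquad|B_t|\le|B_0|+2N_b\ \ (t<\sigma). \tag{4}$$

Integrating (2) with $B_0=A$ gives

$$P_ts_A=\mathbb E[s_{B_t};\sigma>t]+\mathbb E[P_{t-\sigma}(s_{B_\sigma}m_X);\sigma\le t]+O\big(R^{-1}\mathbb E[|B_\sigma|;\sigma\le t]\big). \tag{5}$$

Two auxiliary cases can be solved.

**a) Exchanges replaced by independent flips at rate $p$.** Kink pairs are now created at rate $p$ and annihilated at rate $p+\Gamma(1+\delta)$, and single kinks hop symmetrically. Detailed balance holds for the reversal-symmetric measure $\pi_\delta$ with independent kinks of density (1). This is the equilibrium Ising chain [15] with

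$$e^{-4J/kT}=\frac p{p+\Gamma(1+\delta)} .$$

For this dynamics only the first term of (5) is present. Letting $t\to\infty$ gives

$$\pi_\delta(s_A)=\mathbb P(\sigma=\infty\mid B_0=A). \tag{6}$$

**b) The local chain at $\delta=0$.** Put $\rho_0=\rho_\infty(0)$ and $\eta=1-2\rho_0$. By (6), two walkers at distance $g$ annihilate before a removal with probability $\eta^g$. Let $\Pi_A(u)$ be the generating function of the total number of removals, starting from $A$. For $A_2=\{0,1\}$ and $A_3=\{-1,0,1\}$,

$$\Pi_{A_2}(u)=\eta+2\rho_0u^2,\qquad\Pi_{A_3}(u)=(1-\chi)u+\chi u^3. \tag{7}$$

Here $\chi\in(0,1)$ is the probability that three adjacent walkers are all removed without an annihilation. Conditioning on the first removal and using the Karlin–McGregor formula [16] gives

$$\chi=2p\int_0^\infty dt\,e^{-6pt}\sum_{z_1<z_2<z_3}\det\big[e^{-\Gamma t}I_{z_j-i}(\Gamma t)\big]_{i,j=1}^3\,\big(3-\eta^{z_2-z_1}-\eta^{z_3-z_2}-\eta^{z_3-z_1}\big),$$

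where $I_k$ is the modified Bessel function. If the first two events are removals, no annihilation occurs. Hence $\chi\ge(2p/(2p+\Gamma))^2$.

## III. Long-range theory and corrections to it

### A. Fluctuations of the local magnetization

Since $|\hat f(\theta)|\le|\sin(R\theta/2)/(R\sin(\theta/2))|\le(1+cR^2\theta^2)^{-1/2}$ on $[-\pi,\pi]$, we have

$$1-\hat f(\theta)\ge c\min(1,R^2\theta^2),\qquad\sup f^{*n}\le\frac C{R\sqrt n}. \tag{8}$$

Given $K\ge1$, put $T=K/|\delta|$ and $\ell=\lceil R\sqrt T\rceil$. Divide the line into blocks $Q_j=[j\ell,(j+1)\ell)$.

**Lemma 1.** *Let $\delta\neq0$ have either sign, and start from any configuration.*

*(i) If $F=\sum_{j=1}^n\pm m_{y_j}$ with the $y_j$ in distinct blocks, then for $t\le T$*

$$\mathbb P(|F(t)-P_tF|\ge nu)\le2e^{-c_Knu^2/\varepsilon}.$$

*(ii) For $t\le t_0$ and $q\ge2$, the $L^q$ norm of $\bar s_B(t)-P_t\bar s_B$ is at most $C_{q,t_0}|B|/\sqrt R$.*

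*Proof.* Realize the flips by copying a neighbour at rate $(1-|\delta|)/2$ per side, together with a three-site map of rate $\beta\le2|\delta|$. For $\delta<0$ the map is $s_i\leftarrow s_{i-1}s_is_{i+1}$, with $\beta=-\delta$. For $\delta>0$ it is the majority rule, with $\beta=2\delta$.

Run two configurations differing at one site $y$ with the same maps and exchanges. A three-site map can produce a discrepancy only from a discrepant input. The probability of a discrepancy at $i$ at time $t$ is therefore at most $e^{2\beta t}h_t(i-y)$. Here $h_t$ is the law of a symmetric walk with $f$-jumps at rate $r$ and nearest-neighbour jumps at a bounded rate. Consequently, if flipping $y$ changes $F$ by at most $2g(y)$, it changes $P_tF$ by at most

$$2e^{2\beta t}(g*h_t)(y). \tag{9}$$

The martingale $u\mapsto P_{t-u}F(s(u))$ thus has jumps at most $J_0$ and predictable quadratic variation at most $V_0$, where

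$$J_0=4e^{2\beta t}\sup_{u\le t}\|g*h_u\|_\infty,\qquad V_0=Ce^{4\beta t}\int_0^t\|g*h_u\|_1\|g*h_u\|_\infty\,du .$$

By Bernstein's inequality [17], it deviates by $z$ with probability at most $2\exp[-z^2/(2V_0+2J_0z)]$.

By (8), $\sup f*h_u\le C/(R\sqrt{1+u})$. For (ii), take $g=\sum_{i\in B}f(\cdot-i)$. Then $V_0\le C_{t_0}|B|^2/R$ and $J_0\le C_{t_0}|B|/R$, which suffices.

For (i), take $g=\sum_jf(\cdot-y_j)$. To reach a point $z$ with $|z|\ge4\ell$, the walk must travel at least $(|z|-R)/2$ in one half of the time interval. Chebyshev's inequality for that half, and the supremum bound for the other, give

$$(f*h_u)(z)\le\frac{C\ell^2}{z^2}\,\frac1{R\sqrt{1+u}}\qquad(u\le T).$$

Summing over blocks gives $\|g*h_u\|_\infty\le C/(R\sqrt{1+u})$, while $\|g*h_u\|_1=n$. Hence $V_0\le C_Kn\varepsilon$ and $J_0\le C_K\varepsilon$. Only deviations $z\le2n$ are possible, so (i) follows. ∎

### B. The equation of motion

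**Theorem 1.** *Start from independent spins of mean $M(0)$, with $\delta\ne0$ of either sign. Let $\overline M(0)=M(0)$ and*

$$\frac{d\overline M}{dt}=\chi\,\Gamma\delta\,\overline M\,(1-\overline M^2). \tag{10}$$

*For $t\le K/(\Gamma|\delta|)$, the magnetization and the kink density satisfy*

$$M(t)=\overline M(t)+O_K(\sqrt\varepsilon+|\delta|),\qquad\rho(t)=\rho_0(1-\overline M(t)^2)+O_K(\sqrt\varepsilon+|\delta|+e^{-c\Gamma t}).$$

*Proof.* Let $G_t(A)$ be the mean of $s_A$ at time $t$. By (2) and translation invariance,

$$M'=b\,(G_t(A_3)-M).$$

In particular $|M'|\le2|\delta|$.

By Lemma 1, the variance of $m_i(t)$ given the initial state is $O_K(\varepsilon)$. By (9) and the Efron–Stein inequality, the variance of $P_tm_i$ over initial states is $O_K(1/R)$. We may therefore replace $m_i$ by $M(t)$ in (2). For $|A|\le3$,

$$\partial_tG_t(A)=\mathcal K_0G_t(A)+r\sum_{i\in A}\big[M(t)G_t(A\setminus i)-G_t(A)\big]+O_K(\sqrt\varepsilon+|\delta|),$$

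where $\mathcal K_0$ is $\mathcal K$ at $\delta=0$.

Solve this equation along the $\delta=0$ local chain, with a factor $M(t-u)$ for a removal at time $u$. This chain never grows, and its lifetime has an exponential tail. Since $|M(t-u)-M(t)|\le2|\delta|u$, we get

$$G_t(A)=\Pi_A(M(t))+O_K(\sqrt\varepsilon+|\delta|+e^{-ct}).$$

Insert (7) and apply Gronwall's inequality on $[0,K/|\delta|]$. ∎

Equation (10) is the MF equation of [4] multiplied by $\chi$. Its relaxation time at $\overline M=0$ is $\tau=1/(\chi\Gamma|\delta|)$.

### C. The steady state

In the next result, time tends to infinity before $R$ does.

**Theorem 2.** *For all $-1\le\delta<0$, all $R$ and all finite $A$,*

$$|\nu(s_A)-\pi_\delta(s_A)|\le C|A|\,\varepsilon .$$

*In particular $\rho=\rho_\infty(\delta)+O(\varepsilon)$, and $\lim_{\delta\uparrow0}\lim_{R\to\infty}\rho=\rho_0$.*

The main task is to show that $m_i$ stays small for all time. Write $\|\cdot\|_q$ for the norm of $L^q(\nu)$, and set

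$$\alpha_q=\sup_{|B|\text{ odd}}\frac{\|\bar s_B\|_q}{|B|} .$$

Note that $\|m_0\|_q\le\alpha_q\le1$.

**Lemma 2.** *For $-1\le\delta<0$ and $q\ge2$, $\alpha_q\le C_q\sqrt\varepsilon$.*

*Proof.* We choose $K$ large and then take $\varepsilon$ small depending on $K$. For larger $\varepsilon$ there is nothing to prove.

*Step 1: a branching inequality.* Fix an initial configuration $s$ and put $v_t(y)=|P_tm_y(s)|$. By Lemma 1, for $t\le T$,

$$|P_t(s_Bm_y)|\le v_t(y)\,|P_ts_B|+C_K\sqrt\varepsilon\,\mathbf 1_{B\ne\emptyset}. \tag{11}$$

Start the local chain from $\{0\}$. Say that it *forks* if its first three events are a branching and two removals, each after a waiting time of at most one. This has probability at least $cb$. On a fork, let $\sigma'\le3$ and $X'\in\{-1,0,1\}$ be the time and site of the second removal. Let $U$ be independent with law $f$.

Apply (5) and (11) to each spin in $m_y$. If the first two events are those of a fork, apply them once more to the remaining pair. In all other cases bound the remaining correlation by one. Errors arise only when $N_b\ge1$, and $\mathbb EN_b\le b/r$. Therefore

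$$v_t(y)\le\mathbb E\big[|\bar s_{y+B_t}|;\sigma>t\big]+\mathbb E\big[v_{t-\sigma}(y+U+X)\,V;\sigma\le t\big]+C_Kb\sqrt\varepsilon. \tag{12}$$

Here $V=v_{t-\sigma'}(y+U+X')$ on a fork with $\sigma'\le t$, and $V=1$ otherwise.

Iterate (12) in the factor $v_{t-\sigma}$, using independent copies indexed by $i$. Put

$$\tau_n=\sum_{i\le n}\sigma_i,\qquad Y_n=y+\sum_{i\le n}(U_i+X_i).$$

For any stopping index $n$ of mean at most $CT$, we obtain

$$v_t(y)\le\mathbb E[ZW]+C_K\sqrt\varepsilon. \tag{13}$$

In this formula $W\le1$ is the product of the factors $V$. If $\tau_n\le t$, then $Z=v_{t-\tau_n}(Y_n)$. Otherwise $Z=|\bar s_B|$, where $B$ is the translated, odd state of the chain that is running when time $t$ is exhausted.

Each $\sigma_i$ lies stochastically between exponentials of rates $1+r$ and $r$. Also $\mathbb E|X_i|\le1/r$, because each event is a removal with probability $r/(1+r)$. Finally, $T/\ell\le\sqrt K\varepsilon$ is small.

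*Step 2: a good block keeps $v$ away from one.* Call a block *good* if $|m_y|>1/2$ on at most a fraction $\gamma_0$ of its sites. We claim that $\gamma_0,c_1>0$ can be chosen, independently of $K$, so that if $Q_0$ is initially good then

$$v_t(y)\le1-c_1\qquad(T/2\le t\le T,\ |y|\le4\ell). \tag{14}$$

Put $t_1=2/r$. If $|m_z|\le1/2$ initially, at least a quarter of its window carries each sign. Each spin stays untouched up to time $t_1$ with probability at least $e^{-(2+r)t_1}$. Hence $v_u(z)\le1-c_0$ for $u\le t_1$, with $c_0=\frac12e^{-(2+r)t_1}$.

In (13), stop at the first $n$ with $\tau_n\ge t-t_1$. The removal rate is always at least $r$, so $\mathbb P(\tau_n>t)\le e^{-2}$. By Markov's inequality and Wald's identity, with probability at least $1/2$ we have

$$\tau_n\le t,\qquad cT\le n\le CT,\qquad\sum_{i\le n}|X_i|\le CT\le\ell .$$

Condition on local chains with these properties. The sum $U_1+\dots+U_n$ then has variance of order $\ell^2$. For large $K$, the Berry–Esseen theorem gives $\mathbb P(Y_n\in Q_0)\ge c_2$, uniformly in $R$. By (8), each single site has probability at most $C/\ell$.

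Choose $\gamma_0\le c_2/(2C)$. Then $Z\le1-c_0$ with overall probability at least $c_2/4$. For small $\varepsilon$, (13) gives (14) with $c_1=c_0c_2/8$.

*Step 3: a good block makes $v$ small.* Now use (13) with $t=T$, $|y|\le2\ell$ and the fixed index $n=\lceil\sqrt K/b\rceil$. Consider the event that

- $\tau_n\le T/2-3$,
- $\sum_{i\le n}|X_i|\le\ell/2$ and $\max_{i\le n}|U_1+\dots+U_i|\le\ell$,
- at least $c\sqrt K$ forks occur.

Since $n/T\le2/\sqrt K$, the inequalities of Markov, Kolmogorov and Chebyshev show that its probability tends to one as $K\to\infty$, uniformly in $b$.

On this event, (14) applies to the factor $V$ of every fork. So if $Q_0$ is good, then $W\le W_0$, where $W_0=(1-c_1)^{c\sqrt K}$ on the event and $W_0=1$ off it. The variable $W_0$ does not depend on $s$.

Let $\Lambda=1$ if $\tau_n\le T$, and otherwise let $\Lambda=|B|$ for the terminal set $B$. By (4), $\mathbb E\Lambda^2\le CK$. A Chernoff bound gives $\mathbb P(\tau_n>T)\le e^{-cK}$. We can therefore fix $K$ so that $\mathbb E[\Lambda W_0]\le1/8$. For small $\varepsilon$,

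$$Q_0\text{ good}\ \Longrightarrow\ v_T(y)\le\mathbb E[ZW_0]+C\sqrt\varepsilon\le\tfrac14\qquad(|y|\le2\ell). \tag{15}$$

*Step 4: good blocks persist.* Start from independent fair spins. Declare $(j,0)$ *closed* if $Q_j$ is not good at time $0$. Declare $(j,k+1)$ closed if $Q_j$ is not good at time $(k+1)T$, although $Q_{j-1}$ or $Q_{j+1}$ was good at time $kT$.

Condition on the state at time $kT$, and take $n$ blocks that each have a good neighbour. If none is good at time $(k+1)T$, then for a fraction at least $\gamma_0^n$ of the choices of one site $y_j$ per block, all $|m_{y_j}|$ exceed $1/2$. By (15), each such $m_{y_j}$ deviates from its conditional mean by at least $1/4$.

Apply Lemma 1(i) to the $2^n$ sign patterns and average over the choices of sites. The probability that all $n$ sites are closed is then at most $\gamma^n$, with $\gamma=Ce^{-c/\varepsilon}$. Hoeffding's inequality gives the same bound in layer $0$. By the Markov property, any finite space-time set $S$ is entirely closed with probability at most $\gamma^{|S|}$.

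We use the standard contour estimate for oriented percolation [18], which needs only this product bound. It states that a given site fails to be reached from layer $0$, by a path of non-closed sites with horizontal steps $\pm1$, with probability at most $C\gamma^c$. The end of such a path is a good block. Letting $k\to\infty$ gives

$$\nu(Q_0\text{ not good})\le Ce^{-c/\varepsilon}. \tag{16}$$

*Step 5: moments.* Now start from $\nu$. The semigroup contracts $L^q(\nu)$, so for fixed local chains and jumps we have $\|Z\|_q\le\alpha_q\Lambda$. Lemma 1(i), (15), (16) and Minkowski's inequality give

$$\|m_0\|_q\le C_q\sqrt\varepsilon+\|v_T(0)\|_q\le C_q\sqrt\varepsilon+\alpha_q/8. \tag{17}$$

By (4), there is a constant $t_0$ such that $\mathbb E[|B_{t_0}|;\sigma>t_0]\le|B|/2$ for every odd $B_0=B$. Average (5) over the translates of $B$, take norms, and use Lemma 1(ii). This gives

$$\|\bar s_B\|_q\le C_q|B|/\sqrt R+\alpha_q|B|/2+\|m_0\|_q .$$

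Hence $\alpha_q\le2\|m_0\|_q+C_q\sqrt\varepsilon$. Together with (17), this proves the lemma. ∎

*Proof of Theorem 2.* For odd $A$ both sides vanish. For even $A$, average (5) over $\nu$ and let $t\to\infty$. By (4) and (6),

$$\nu(s_A)=\pi_\delta(s_A)+\mathbb E[\nu(s_{B_\sigma}m_X);\sigma<\infty]+O(|A|/R).$$

The set $B_\sigma$ is odd. For $R\ge2$ we have $f\le4f*f$. Positivity (3), translation invariance and Lemma 2 then give, for odd $B$,

$$0\le\nu(s_Bm_i)\le4\nu(\bar s_Bm_i)\le4\alpha_2^2|B|\le C|B|\varepsilon .$$

Finally, $\mathbb E[|B_\sigma|;\sigma<\infty]\le|A|+2/r$ by (4). ∎

### D. Corrections to all orders

Define

$$\kappa=\rho_0\sqrt{\frac{3\Gamma}{\chi p}},\qquad x=\kappa\varepsilon .$$

**Theorem 3.** *There are numbers $a_1=1$, $a_2=\frac12$, $a_3,\dots$, independent of $\Gamma$ and $p$, with the following property. For every $N\ge1$ and $0<x\le1$, along $\delta=-(\kappa/xR)^2$,*

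$$\limsup_{R\to\infty}\Big|\frac\rho{\rho_0}-\Big(1-\sum_{j=1}^Na_jx^j\Big)\Big|\le C_Nx^{N+1}.$$

*The coefficients are determined by the recursion (23).*

*Proof.* Put $\lambda=b\chi$ and $\xi=R\sqrt{p/(3\lambda)}$. At fixed $x$ we have $b\asymp R^{-2}$ and $\xi\asymp R^2$. Constants in Steps 1–3 may depend on $x$.

*Step 1: $m$ varies slowly.* Let $\mathcal D$ generate the walk $S_t$ with nearest-neighbour jumps at rate $a$ per side and $f$-jumps at rate $r$. By (2),

$$\mathcal Lm_k=\mathcal Dm_k+b(\bar s_{k+A_3}-m_k). \tag{18}$$

A single move changes $m_k$ by $O(1/R)$, and the moves that change it have total rate $O(R)$. A move can change both $m_0$ and $m_k$ only if $|k|\le3R$. Stationarity of $H(k)=\nu(m_0m_k)$ therefore gives

$$|\mathcal DH(k)|\le Cb+CR^{-1}\mathbf 1_{|k|\le3R}.$$

By (8), $\mathbb P(|S_u|\le3R)\le C/\sqrt{1+u}$. Integrating along the walk gives

$$H(0)-\mathbb EH(S_t)\le C(bt+\sqrt t/R).$$

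Take $t=1+z^2/R^2$. By (8), $1-\cos z\theta\le C(1-\mathbb Ee^{i\theta S_t})$ for all $|\theta|\le\pi$. Integrate this against the spectral measure of the positive definite function $H$. The result is

$$\|m_z-m_0\|_2^2\le C\big(R^{-1}+|z|/\xi+z^2/\xi^2\big). \tag{19}$$

*Step 2: local equilibrium.* Let $Y$ be a product of a bounded number of factors $m_k$, at arbitrary sites. By (18) and (19), $\|\mathcal LY\|_2=O(R^{-1/2})$. For $|B|\le3$, the moves that change $s_B$ have bounded total rate and change $Y$ by $O(1/R)$. So stationarity of $s_BY$ and (2) give

$$\nu\Big(\Big[\mathcal K_0s_B+r\sum_{i\in B}(s_{B\setminus i}m_i-s_B)\Big]Y\Big)=O(R^{-1/2}).$$

Fix a site $y$. Replacing $m_i$ by $m_y$ costs $O(|i-y|/R)$. Up to these errors, $(B,j)\mapsto\nu(s_Bm_y^jY)$ is harmonic for the $\delta=0$ local chain, where $j$ counts its removals. The lifetime and displacement of that chain have exponential tails. Dynkin's formula therefore gives, for $A=A_2$ or $A_3$,

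$$\nu(s_{y+A}Y)=\nu(\Pi_A(m_y)Y)+O(R^{-1/2}), \tag{20}$$

uniformly in all the sites. Taking $A=A_2$ and $Y=1$ gives

$$\rho=\rho_0\big(1-\nu(m_0^2)\big)+o(1). \tag{21}$$

*Step 3: the limiting equations.* By (19), the functions $\nu(\prod_{i\le n}m_{\lfloor\xi y_i\rfloor})$ on $\mathbb R^n$ are asymptotically equicontinuous. Every sequence $R\to\infty$ thus has a subsequence along which they converge, locally uniformly and for all $n$, to continuous functions $\mu_n$. We set $\mu_0=1$.

For $\varphi_i\in C_c^\infty(\mathbb R)$ let $F_i=\xi^{-1}\sum_k\varphi_i(k/\xi)m_k$. Expand $\nu(\mathcal L\prod_{i\le n}F_i)=0$ in the increments of the factors, and divide by $\lambda$. There are three kinds of term.

- *One increment.* Use (18). Moving $\mathcal D$ onto the test function gives $\lambda(\varphi_i''+o(1))$, because $\lambda\xi^2=pR^2/3$. By (7), (19) and (20), the second term of (18) can be replaced by $-\lambda(m_k-m_k^3)$.

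- *Two increments caused by a flip.* For the pair $i<j$, these give $4\xi^{-2}\sum_k\varphi_i(k/\xi)\varphi_j(k/\xi)w_k$ times the other factors, up to $o(\lambda)$. Now $w_k=\frac14(2-s_{k-1}s_k-s_ks_{k+1})+O(b)$, and (20) replaces this by $\rho_0(1-m_k^2)$. The resulting coefficient is $4\rho_0/(\lambda\xi)=4x$.

- *The remaining terms.* An exchange changes $F_i$ by $O(R/\xi^2)$, so products of its increments contribute $O(R^2/\xi^3)$. Three or more increments from a flip contribute $O(\xi^{-2})$. Both are $o(\lambda)$.

Writing $\delta_{\rm D}$ for the Dirac distribution, we obtain

$$(n-\Delta)\mu_n(\mathbf y)=\sum_i\mu_{n+2}(\mathbf y,y_i,y_i)+4x\sum_{i<j}\delta_{\rm D}(y_i-y_j)\big[\mu_{n-2}(\mathbf y\setminus\{y_i,y_j\})-\mu_n(\mathbf y)\big]. \tag{22}$$

The rates enter these equations only through $x$.

*Step 4: expansion.* The operator $n-\Delta$ is invertible on tempered distributions, with inverse $\int_0^\infty e^{-nt}e^{t\Delta}dt$. In supremum norm, this inverse maps a bounded continuous $g$ to a function of size at most $\|g\|_\infty/n$. It maps $\delta_{\rm D}(y_i-y_j)g$ to one of size at most $\|g\|_\infty/\sqrt{8n}$.

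For $n=2l$, define bounded operators by applying $(n-\Delta)^{-1}$ to the three terms of (22):

$$\mathcal A_lg=(n-\Delta)^{-1}\sum_ig(\mathbf y,y_i,y_i),$$

$$\mathcal B_lg=4(n-\Delta)^{-1}\sum_{i<j}\delta_{\rm D}(y_i-y_j)\,g(\mathbf y\setminus\{y_i,y_j\}),$$

$$\mathcal C_lg=4(n-\Delta)^{-1}\sum_{i<j}\delta_{\rm D}(y_i-y_j)\,g(\mathbf y).$$

Then $u_l=x^{-l}\mu_{2l}$ satisfies $u_0=1$ and

$$u_l=\mathcal B_lu_{l-1}+x(\mathcal A_lu_{l+1}-\mathcal C_lu_l).$$

By Lemma 2 and Hölder's inequality, $\|u_l\|_\infty\le C_l$ *uniformly in $x$*. This bound is what closes the hierarchy.

Set $u_l^{(-1)}=0$, $u_0^{(0)}=1$ and $u_0^{(j)}=0$ for $j\ge1$. For $l\ge1$ define

$$u_l^{(j)}=\mathcal B_lu_{l-1}^{(j)}+\mathcal A_lu_{l+1}^{(j-1)}-\mathcal C_lu_l^{(j-1)},\qquad a_{j+1}=u_1^{(j)}(0,0). \tag{23}$$

We claim that $u_l=\sum_{j<N}x^ju_l^{(j)}+O_{l,N}(x^N)$ for all $l$. For $N=0$ this is the uniform bound. If it holds for some $N$, the term multiplied by $x$ is known up to $O(x^{N+1})$. Induction on $l$ then gives the claim for $N+1$. The estimate holds for every subsequential limit, so (21) yields the stated expansion.

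It remains to evaluate two coefficients. With $y=y_1-y_2$, we have $u_1^{(0)}=e^{-|y|}$, so $a_1=1$. The function $u_2^{(0)}$ is the sum of products of $u_1^{(0)}$ over the three pairings. Hence

$$\mathcal A_1u_2^{(0)}=\tfrac32(1+|y|)e^{-|y|},\qquad\mathcal C_1u_1^{(0)}=e^{-|y|},$$

and $a_2=\frac32-1=\frac12$. ∎

## IV. Discussion

Large range and fast exchange are different limits of NEKIM. A long exchange supplies a nearly unbiased spin, but it does not erase the short-range order built up between exchanges. The steady state is therefore an Ising chain at an effective temperature. Plain MF theory is recovered from (1) and (10) when $p/\Gamma\to\infty$, where $\rho_\infty\to1/2$ and $\chi\to1$. For the values $\Gamma=0.35$ and $p=0.3$ considered in [4], the jump in continuous time is $\rho_0\approx0.405$.

At finite $R$ the jump is rounded according to

$$\frac\rho{\rho_0}\simeq1-\frac\kappa{R\sqrt{|\delta|}}-\frac{\kappa^2}{2R^2|\delta|}-\dots$$

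The first term shows that the order of the error in Theorem 2 is sharp. The scaling variable $R^2|\delta|$ agrees with the crossover exponent $1/2$ measured in [4]. Equations (22) are the stationary moment equations of

$$\partial_tm=\partial_y^2m-m+m^3+2\sqrt{x(1-m^2)}\,\dot W ,$$

with $\dot W$ a space-time white noise. Thus $\kappa$ gives the exact noise strength in a Langevin equation of the type used in [14].

The results concern continuous-time dynamics, and the sublattice updating used in [4] will have different non-universal constants. Theorem 3 is an asymptotic expansion, and convergence of the series is not claimed. It does not determine $\delta_c$ or the critical exponent $\beta$. For $\delta>0$, only times of order $1/(\Gamma\delta)$ have been treated. The form of (22) suggests that $-\delta_cR^2/\kappa^2$ tends to a constant independent of the rates. This remains a conjecture.
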